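\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\arank}{AR}
\DeclareMathOperator{\prank}{PR}
\DeclareMathOperator{\grank}{GR}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{A single-exponential bound for partition rank in terms of analytic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every tensor of order $d$ over every finite field satisfies $\prank\leq d^4\,4^d\arank$. The constant must be at least $(2^{d-1}-1)\ln2$, so the optimal constant is $2^{\Theta(d)}$. Over fields with at least $(d^22^{d+2}/\eps)^{d-1}$ elements we obtain the constant $(1+\eps)(2^{d-1}-1)$, whatever the rank. The proof combines an entropy estimate for random polynomial curves with a nearly sharp comparison of geometric and analytic rank, obtained from Frobenius powers.
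\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background and main results}
How much algebraic structure is forced on a multilinear form by its bias? Let $d\geq2$, let $\F=\F_q$, and let $T\colon V_1\times\cdots\times V_d\to\F$ be multilinear. The \emph{partition rank} $\prank_\F(T)$, due to Naslund \cite{Naslund}, is the smallest number of terms needed to write $T$ as a sum of products $f(x_I)\,g(x_{[d]\setminus I})$ of multilinear forms, where $\varnothing\ne I\subsetneq[d]$ may vary with the term. The \emph{analytic rank} of Gowers and Wolf \cite{GowersWolf} is
\[
 \arank_\F(T)=-\log_q\Pr_{x_1,\ldots,x_{d-1}}\bigl[T(x_1,\ldots,x_{d-1},\cdot)=0\bigr].
\]
The \emph{geometric rank} $\grank(T)$ of Kopparty, Moshkovitz and Zuiddam \cite{KMZ} is the codimension of the variety $\{T(x_1,\ldots,x_{d-1},\cdot)=0\}$ over $\overline\F$.

One always has $\arank_\F(T)\leq\prank_\F(T)$ \cite[Theorem~1.7]{Lovett}. In the other direction, the qualitative work begun by Green and Tao \cite{GreenTao} led to the polynomial bounds of Mili\'cevi\'c \cite{MilPoly} and Janzer \cite{Janzer}. Cohen and Moshkovitz \cite{CM} obtained a linear bound, with leading constant $2^{d-1}-1$, over fields that are large in terms of the rank. Moshkovitz and Zhu \cite{MZLocal} reduced the required field size to a polynomial in the rank. They, and independently Baily and Lampert \cite{BL}, obtained a bound over all finite fields that is linear up to a logarithmic factor. Chen and Ye \cite{CY} recently removed this factor and proved that
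\[
 \prank_\F(T)\leq C_d\,\arank_\F(T)
\]
over every finite field. Their constant is not made explicit. The recursion in \cite[Proposition~4.4]{CY} loses a factor $2^\ell$ for each $\ell\leq d-3$, so the constant produced by their argument is at least $2^{(d-2)(d-3)/2}$.

In this paper we determine the order of growth of $\log C_d$ for the best possible $C_d$. Put
\[
 \sigma_d(q)=\sum_{i=0}^{d-2}\Bigl(\frac q{q-1}\Bigr)^i .
\]
Then $\sigma_d(q)\leq\sigma_d(2)=2^{d-1}-1$ for all $q$, and $\sigma_d(q)<3d$ for $q\geq d$.

\begin{theorem}\label{thm:main}
For every $d\geq2$, every finite field $\F=\F_q$ and every $d$-linear form $T$ over $\F$,
\[
 \prank_\F(T)\leq d^4\,2^{d+1}\sigma_d(q)\,\arank_\F(T)\leq d^4\,4^d\,\arank_\F(T).
\]
\end{theorem}

Exponential growth cannot be avoided, as the diagonal example of \cite[Example~1.8]{Lovett} shows. Indeed, the form $T=x_1\cdots x_d$ has partition rank and geometric rank $1$, and analytic rank $-\log_q\bigl(1-(1-1/q)^{d-1}\bigr)$. Since $-\ln(1-t)\leq t/(1-t)$, it satisfies
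\begin{equation}\label{eq:lower}
 \frac{\prank_\F(T)}{\arank_\F(T)}=\frac{\grank(T)}{\arank_\F(T)}\geq\frac{\ln q}{q-1}\,\sigma_d(q).
\end{equation}
Taking $q=2$, we see that the best constant valid over all finite fields obeys
\[
 (2^{d-1}-1)\ln2\leq C_d\leq d^4\,4^d .
\]

Theorem~\ref{thm:main} rests on two further results. The first shows that the constant of Cohen and Moshkovitz holds, up to a factor $1+\eps$, beyond a threshold that is independent of the rank. For $0<\eps\leq1$, put
\[
 Q(d,\eps)=\bigl(d^22^{d+2}/\eps\bigr)^{d-1}.
\]

\begin{theorem}\label{thm:large}
If $|\F|\geq Q(d,\eps)$, then every $d$-linear form $T$ over $\F$ satisfies
\[
 \prank_\F(T)\leq(1+\eps)(2^{d-1}-1)\arank_\F(T).
\]
\end{theorem}

The second compares geometric rank with analytic rank. These ranks are known to be equivalent \cite{CYStab,MZUniform,BL}. The constant in the following direction was $\exp(O(d\log\log d))$ in \cite{MZUniform,BL}.

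\begin{theorem}\label{thm:geometric}
Every $d$-linear form $T$ over $\F=\F_q$ satisfies
\[
 \grank(T)\leq(d-1)\,\sigma_d(q)\,\arank_\F(T).
\]
\end{theorem}

By \eqref{eq:lower}, for each fixed $q$ this is sharp up to a factor $O_q(d)$. Along the way we prove, over every finite field, that
\begin{equation}\label{eq:prgr}
 \prank_\F(T)\leq d^3\,2^{d+1}\grank(T).
\end{equation}
Since $\grank(T)\leq\prank_{\overline\F}(T)$ \cite{KMZ}, passing to the algebraic closure divides the partition rank by at most $d^32^{d+1}$.

We do not determine the base of the exponential in $C_d$. We expect that $C_d=2^{d+o(d)}$, but we have not been able to prove this. By Theorem~\ref{thm:geometric}, it would follow from a version of \eqref{eq:prgr} with constant $2^{o(d)}$. The best lower bound we know for that constant is $d/2-o(d)$, due to Chen and Zhao \cite{ChenZhao}.

Like \cite{CY}, we follow the strategy of partial decompositions suggested in \cite[\S7]{MZSchur}. Our version is probabilistic.

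\begin{theorem}[Partial decomposition]\label{thm:partial}
Let $|\F|\geq Q(d,\eps)$, and let $T$ be a $d$-linear form with $r=\arank_\F(T)$. There is a random $d$-linear form $T'$ on the same spaces such that
\[
 \E\,\prank_\F(T-T')\leq\Bigl(1+\frac\eps3\Bigr)(2^{d-1}-1)\,r,\qquad
 \E\,\arank_\F(T')\leq\frac\eps3\,r .
\]
\end{theorem}

\subsection{Overview of the proof}\label{subsec:overview}
Theorem~\ref{thm:large} is a quick consequence of Theorem~\ref{thm:partial}. Fix the spaces $V_1,\ldots,V_d$. They carry finitely many nonzero forms, each of positive analytic rank. Let $T$ maximize the ratio $C=\prank_\F(T)/\arank_\F(T)$, and let $r=\arank_\F(T)$. Then
\[
 Cr\leq\E\,\prank_\F(T-T')+C\,\E\,\arank_\F(T')
 \leq\Bigl(1+\frac\eps3\Bigr)(2^{d-1}-1)\,r+\frac\eps3\,Cr .
\]
As $(1+\eps/3)/(1-\eps/3)\leq1+\eps$ for $\eps\leq1$, Theorem~\ref{thm:large} follows. Because $\log_2Q(d,1)\leq2d^2$, a small field needs an extension of degree only $2d^2$. We control the analytic rank over that extension through the geometric rank. There are three ingredients.

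\smallskip\noindent
\emph{A decomposition from many jets.}
Two suitable zeros $a,b$ of $T$ determine a triangular system of multilinear equations, which we solve near $b$ in a single pass. This gives an approximate decomposition of $T$. Its error is controlled by the number of jets of the system at $b$ (Proposition~\ref{prop:local}). Treating all blocks at once avoids the compounding losses of eliminating them in turn.

\smallskip\noindent
\emph{Random polynomial curves.}
Starting from a random zero $a$, we replace its blocks one after another by random polynomial vectors of rapidly increasing degree, always staying in the zero set. An entropy computation shows that the resulting curves supply almost as many jets as there would be at a smooth point (Proposition~\ref{prop:curves}). We do not need Mili\'cevi\'c's theorem on dense multilinear varieties, which is used in \cite{CY}.

\smallskip\noindent
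\emph{Frobenius powers.}
The rank of a matrix is witnessed by a minor, to which one can apply the Schwartz--Zippel lemma with multiplicities, as is done for multilinear matrices in \cite{MZSchur}. For a tensor, we replace the minor by a coefficient of a product of defining equations that survives modulo a Frobenius power. Each block then costs a factor $q/(q-1)$ (Proposition~\ref{prop:nu}).

\subsection{Organization}
Section~\ref{sec:notation} fixes notation and recalls the standard facts we use. Section~\ref{sec:jets} contains the first two ingredients, and Section~\ref{sec:frobenius} contains the third. Section~\ref{sec:main} completes the proofs.

\section{Notation and preliminaries}\label{sec:notation}
All vector spaces are finite-dimensional. We put $k=d-1$, and we view $T$ as a form on $X\times W$, where $X=X_1\times\cdots\times X_k$. Write $n_j=\dim X_j$ and $n=\sum_jn_j$, and define
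\[
 \Phi=\Phi_T\colon X\to W^*,\quad\Phi(x)=T(x,\cdot),\qquad Z=\{x\in X:\Phi(x)=0\}.
\]
Thus $|Z|=q^{n-\arank_\F(T)}$. We abbreviate $(x_1,\ldots,x_{j-1})$ to $x_{<j}$, and similarly for $x_{\leq j}$ and $x_{>j}$. Multilinear maps are extended to $\F$-algebras without change of notation.

\subsection{Entropy and counting}
Shannon entropy $H$ is taken to base $q$. We use only the chain rule, the fact that conditioning does not increase entropy, and the bound $H(\xi)\leq\log_q|S|$ for a variable $\xi$ with values in $S$, with equality when $\xi$ is uniform.

If $S\subseteq X$ has density $\alpha$, and $y^0,y^1\in X$ are independent and uniform, then $k$ applications of the Cauchy--Schwarz inequality give the box inequality
\begin{equation}\label{eq:box}
 \Pr\bigl[(y_1^{\omega_1},\ldots,y_k^{\omega_k})\in S\text{ for all }\omega\in\{0,1\}^k\bigr]\geq\alpha^{2^k}.
\end{equation}

For a nonzero polynomial $\psi$ on an $\F_q$-vector space $L$, let $\mult(\psi,u)$ be its order of vanishing at $u$. The Schwartz--Zippel lemma with multiplicities \cite{DKSS} states that
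\begin{equation}\label{eq:sz}
 \E_{u\in L}\mult(\psi,u)\leq\frac{\deg\psi}q .
\end{equation}

\subsection{Multilinear approximation}
Let $f$ be a rational function on $X$ that is regular at $b\in X$. For $J\subseteq[k]$, let $f_J(y_J)$ be the part of the Taylor series of $f(b+y)$ that has degree one in each block of $J$ and degree zero in the other blocks. It is a multilinear form in $y_J$. The top part $f_{[k]}$ is the multilinear approximation of \cite[Definition~3.1]{MZSchur}. Multiplying Taylor series gives
\begin{equation}\label{eq:leibniz}
 (fg)_{[k]}=\sum_{J\subseteq[k]}f_J\,g_{[k]\setminus J}.
\end{equation}
If $f$ is multilinear in all $k$ blocks, then $f_{[k]}=f$. The use of such expansions to bound partition rank goes back to \cite{CM,KLP}.

A \emph{jet at $b$} is an expression $b+sy^{(1)}+\cdots+s^ky^{(k)}$ with $y^{(i)}\in X$, regarded as a point of $X$ over the ring $\F[s]/(s^{k+1})$. There are $q^{kn}$ jets at $b$. Any rational function that is regular at $b$ can be evaluated on them.

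\subsection{Extension of scalars}
The next two lemmas are known, and we include their short proofs. The first is from \cite{CM}.

\begin{lemma}\label{lem:descent}
If $\K/\F$ has degree $\ell$, then $\prank_\F(T)\leq\ell\,\prank_\K(T)$.
\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_\ell$ be a basis of $\K$ over $\F$, and let $\varphi\colon\K\to\F$ be $\F$-linear with $\varphi(1)=1$. Apply $\varphi$ to the coefficients in a decomposition of $T$ over $\K$. A term $fg$, where $f=\sum_ie_if_i$ with each $f_i$ defined over $\F$, becomes $\sum_if_i\,\varphi(e_ig)$.
\end{proof}

\begin{lemma}[Baily--Lampert {\cite[Theorem~2.5]{BL}}]\label{lem:BL}
Over every finite field, $\arank_\F(T)\leq k\grank(T)$.
\end{lemma}
\begin{proof}
A multi-additive map of finite abelian groups has at most as many zeros in a product of cosets $\prod_j(c_j+G_j)$ as in the product of subgroups $\prod_jG_j$. To see this, replace the cosets by the subgroups one at a time.

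Let $N(u)$ count the solutions of $\Phi(x(s))=0$ in polynomial vectors of degree less than $u$. The value $x(0)$ of a solution lies in $Z$. By the observation above, each value is taken by at most $N(u-1)$ solutions. Hence $N(u)\leq|Z|^u$.

Put $g=\grank(T)$. By the Lang--Weil estimate \cite{LW}, there are arbitrarily large $m$ for which the zeros of $\Phi$ over $\F_{q^m}$ have density at least $q^{-mg}/2$. Identify $\F_{q^m}$ with a quotient of $\F[s]$, and restrict each block to polynomials of degree less than $u=\lceil m/k\rceil$. By the observation, the density of zeros does not decrease. Since $k(u-1)<m$, these zeros satisfy $\Phi(x(s))=0$ in $\F[s]$. Therefore
\[
 \tfrac12q^{-mg}\leq N(u)\,q^{-un}\leq q^{-u\arank_\F(T)}.
\]
Now let $m\to\infty$.
\end{proof}

\section{Jets and random polynomial curves}\label{sec:jets}
For $a\in X$ and $j\in[k]$, consider the matrix
\[
 B_j(x_{<j})\colon X_j\to W^*,\qquad B_j(x_{<j})\,y=\Phi(x_{<j},y,a_{>j}),
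\]
whose dependence on $a$ we suppress. We study the triangular system
\begin{equation}\label{eq:system}
 B_j(x_{<j})\,x_j=0\qquad(j=1,\ldots,k).
\end{equation}
Its last equation is $\Phi(x)=0$. Related systems of partial evaluations appear in \cite{MZLocal,CYInfinite}.

Let $b\in X$ be a solution of \eqref{eq:system}. Let $\mathcal J(a,b)$ be the set of jets at $b$ that solve \eqref{eq:system} modulo $s^{k+1}$. It contains the constant jet. Define
\begin{equation}\label{eq:defect}
 \rho_j=\rk_\F B_j(b_{<j}),\qquad
 \delta=k\Bigl(n-\sum_{j=1}^k\rho_j\Bigr)-\log_q|\mathcal J(a,b)|.
\end{equation}
At a smooth point of codimension $\sum_j\rho_j$ we would have $\delta=0$. We call $\delta$ the \emph{defect} of the pair $(a,b)$.

\subsection{A decomposition from many jets}
\begin{proposition}\label{prop:local}
For every $a\in X$ and every solution $b$ of \eqref{eq:system}, there is a $d$-linear form $T'$ such that
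\[
 \prank_\F(T-T')\leq\sum_{j=1}^k2^{j-1}\rho_j,\qquad \arank_\F(T')\leq2^k\delta .
\]
\end{proposition}
\begin{proof}
Choose linear maps $\iota_j\colon\F^{\rho_j}\to X_j$ and $\Lambda_j\colon W^*\to\F^{\rho_j}$ such that $\Lambda_jB_j(b_{<j})\iota_j$ is the identity. We define rational maps $\lambda_j$ and $\pi_j$ of the variables $x_{\leq j}$ recursively by
\[
 A_j=\Lambda_jB_j(\pi_{<j}),\qquad
 \lambda_j=(A_j\iota_j)^{-1}A_jx_j,\qquad
 \pi_j=x_j-\iota_j\lambda_j .
\]
Suppose that $\pi_{<j}$ is regular at $b$ with value $b_{<j}$. Then $A_j\iota_j$ is the identity at $b$, and $\lambda_j(b)=0$ because $b$ solves \eqref{eq:system}. By induction, $\pi=(\pi_1,\ldots,\pi_k)$ is regular at $b$ and $\pi(b)=b$. Let $T'$ be the form with
\[
 \Phi_{T'}=(\Phi\circ\pi)_{[k]}.
\]

We first bound the partition rank. Replacing $x_j$ by $\pi_j$ one block at a time gives
\[
 T(x,w)-T(\pi(x),w)
 =\sum_{j=1}^k\sum_{i=1}^{\rho_j}\lambda_{j,i}(x_{\leq j})\;T(\pi_{<j},\iota_je_i,x_{>j},w),
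\]
where $\lambda_{j,i}$ is the $i$th coordinate of $\lambda_j$ and $e_i$ is the $i$th standard basis vector. Take the multilinear approximation of both sides in $x$. The left side becomes $T-T'$. On the right we apply \eqref{eq:leibniz}. In the summand indexed by $(j,i)$, the first factor does not involve $x_{>j}$ and the second does not involve $x_j$. So only the $2^{j-1}$ sets $J$ with $j\in J\subseteq[j]$ contribute. Each contributes a form in the blocks of $J$ times a form in the remaining blocks and $w$. This proves the first bound.

Next we count jets. Take $y\in\mathcal J(a,b)$, and take vectors $\mu_j$ of length $\rho_j$ with entries in $s\F[s]/(s^{k+1})$. Put $y'_j=y_j+\iota_j\mu_j$. We claim that $\pi(y')=y$. If $\pi_{<j}(y')=y_{<j}$, then $A_j$ takes the value $\Lambda_jB_j(y_{<j})$ at $y'$, and this matrix annihilates $y_j$. Hence $\lambda_j(y')=\mu_j$ and $\pi_j(y')=y_j$, which proves the claim by induction.

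As each $\iota_j$ is injective, different choices of $(y,\mu)$ give different jets $y'$. There are
\[
 |\mathcal J(a,b)|\,q^{k\sum_j\rho_j}=q^{kn-\delta}
\]
such choices, and each satisfies $\Phi(\pi(y'))=\Phi(y)=0$. Thus $\Phi\circ\pi$ vanishes on at least a proportion $q^{-\delta}$ of all jets at $b$.

Let $R$ be the homogeneous part of degree $k$ in the Taylor series of $\Phi\circ\pi$ at $b$. The coefficient of $s^k$ in $\Phi\bigl(\pi(b+sy^{(1)}+\cdots+s^ky^{(k)})\bigr)$ is $R(y^{(1)})$ plus terms of degree less than $k$ in $y^{(1)}$. By averaging, we can fix $y^{(2)},\ldots,y^{(k)}$ so that this coefficient becomes a polynomial map $G\colon X\to W^*$ whose zero set has density at least $q^{-\delta}$.

The map $G$ has degree at most $k$, and its part of multidegree $(1,\ldots,1)$ is $\Phi_{T'}$. Every other monomial of $G$ omits some block. Consequently, for all $y^0,y^1\in X$,
\[
 \sum_{\omega\in\{0,1\}^k}(-1)^{k-|\omega|}\,G(y_1^{\omega_1},\ldots,y_k^{\omega_k})=\Phi_{T'}(y^1-y^0).
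\]
For independent uniform $y^0,y^1$, inequality \eqref{eq:box} shows that all terms on the left vanish with probability at least $q^{-2^k\delta}$. Since $y^1-y^0$ is uniform on $X$, we conclude that $\arank_\F(T')\leq2^k\delta$.
\end{proof}

\subsection{Kernels of polynomial matrices}
Part (a) of the next lemma is the usual multiplicity count, as in \cite[Lemma~5.2]{MZSchur} and \cite[Lemma~3.4]{CY}.

\begin{lemma}\label{lem:kernel}
Let $B(s)$ be a matrix over $\F[s]$ with $N$ columns, with entries of degree at most $h$, and with rank $g$ over $\F(s)$. Let $V(m)$ be the space of all $y\in\F[s]^N$ of degree less than $m$ with $By=0$.
\begin{enumerate}
\item[\textup{(a)}] We have $\E_{c\in\F}\rk_\F B(c)\geq(1-h/q)\,g$.
\item[\textup{(b)}] For $1\leq\ell\leq m$, the image of $V(m)$ modulo $s^\ell$ has dimension at least $\ell\bigl(N-(1+h/m)g\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
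A nonzero $g\times g$ minor of $B$ has degree at most $hg$, and it vanishes at $c$ to order at least $g-\rk_\F B(c)$. Summing over $c\in\F$ gives (a).

For (b), put $v(m)=\dim V(m)$, with $v(0)=0$. The kernel of $B$ is cut out by $g$ of its rows, and each row imposes at most $m+h$ linear conditions on a vector of degree less than $m$. Hence
\[
 v(m)\geq mN-(m+h)g.
\]
The elements of $V(m)$ that vanish modulo $s^\ell$ form the space $s^\ell V(m-\ell)$. So the image in question has dimension $v(m)-v(m-\ell)$. In particular, $v(i)-v(i-1)$ is the dimension of $\{y(0):y\in V(i)\}$, which is nondecreasing in $i$. The last $\ell$ of the first $m$ increments therefore sum to at least $\ell\,v(m)/m$.
\end{proof}

\subsection{Finding a point of small defect}
\begin{proposition}\label{prop:curves}
Let $M\geq\max\{3,k+1\}$ be an integer with $M^k\leq q$. Put
\[
 r=\arank_\F(T),\qquad\theta=\frac2{M-2},\qquad\gamma=(1+\theta)^k-1 .
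\]
There is a random pair $(a,b)$, with $b$ a solution of \eqref{eq:system}, such that
\[
 \E\rho_j\leq(1+\gamma)\,r\quad(j\in[k]),\qquad \E\delta\leq(k+1)\gamma\,r .
\]
\end{proposition}
\begin{proof}
Choose $a$ uniformly from $Z$. For $j=1,\ldots,k$ in turn, choose $x_j(s)$ uniformly among the polynomial vectors in $X_j[s]$ of degree less than $M^j$ that satisfy
\[
 B_j(x_{<j}(s))\,x_j(s)=0 .
\]
Put $b=x(0)$. Then $b$ solves \eqref{eq:system}, and $x(s)$ modulo $s^{k+1}$ belongs to $\mathcal J(a,b)$. Write $r_j=\E\rho_j$, and let $g_j$ be the rank of $B_j(x_{<j}(s))$ over $\F(s)$.

Set $\eta=1/(M-1)$. The entries of $B_j(x_{<j}(s))$ have degree at most
\[
 M+\cdots+M^{j-1}\leq\eta M^j\leq\eta q.
\]
Translation of $s$ preserves degrees. By induction on $j$, it follows that, given $a$, the curves $x(s)$ and $x(s+c)$ have the same distribution for each $c\in\F$. Hence $\E\rk_\F B_j(x_{<j}(c))=r_j$ for every $c$, and Lemma~\ref{lem:kernel}(a) gives $r_j\geq(1-\eta)\E g_j$. Since $(1+\eta)/(1-\eta)=1+\theta$, we get
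\[
 (1+\eta)\,\E g_j\leq(1+\theta)\,r_j .
\]
Given $a$ and $x_{<j}(s)$, the reduction of $x_j(s)$ modulo $s^\ell$ is uniform on the image described in Lemma~\ref{lem:kernel}(b), with $m=M^j$. Therefore
\begin{equation}\label{eq:entropy}
 H\bigl(x_j\bmod s^\ell\bigm|a,\,x_{<j}(s)\bigr)\geq\ell\bigl(n_j-(1+\theta)r_j\bigr)
 \qquad(1\leq\ell\leq k+1).
\end{equation}

We now bound $r_j$. For $0\leq j\leq k$, the point $z^j=(b_{\leq j},a_{>j})$ lies in $Z$. Put $D_j=n-H(z^j)$, so that $D_0=r$. Fix $j\geq1$, and let $u=(b_{<j},a_{>j})$ be the common part of $z^{j-1}$ and $z^j$. The matrix $B_j(b_{<j})$ is determined by $u$, and its kernel contains $a_j$ because $z^{j-1}\in Z$. Thus $H(a_j\mid u)\leq n_j-r_j$. On the other hand, $u$ is a function of $a$ and $x_{<j}(s)$, so \eqref{eq:entropy} with $\ell=1$ gives $H(b_j\mid u)\geq n_j-(1+\theta)r_j$. By the chain rule,
\[
 H(z^{j-1})\leq H(u)+n_j-r_j,\qquad H(z^j)\geq H(u)+n_j-(1+\theta)r_j .
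\]
As $H(u)\leq n-n_j$, the first inequality gives $r_j\leq D_{j-1}$. The two together give
\[
 D_j\leq D_{j-1}+\theta r_j\leq(1+\theta)D_{j-1}.
\]
Hence $r_j\leq(1+\theta)^{j-1}r\leq(1+\gamma)r$. Writing $\Sigma=\sum_jr_j$ and summing the geometric series, we also obtain
\begin{equation}\label{eq:sum}
 \theta\,\Sigma\leq\gamma r .
\end{equation}

It remains to bound the defect. Let $y$ be the reduction of $x(s)$ modulo $s^{k+1}$. The chain rule and \eqref{eq:entropy} with $\ell=k+1$ give
\[
 H(y\mid a)\geq(k+1)\bigl(n-(1+\theta)\Sigma\bigr).
\]
Since $b_j\in\ker B_j(b_{<j})$ for each $j$, the chain rule also gives $H(b\mid a)\leq n-\Sigma$. Now $y$ determines $b$ and lies in $\mathcal J(a,b)$, so
\[
 \E\log_q|\mathcal J(a,b)|\geq H(y\mid a,b)=H(y\mid a)-H(b\mid a)\geq k(n-\Sigma)-(k+1)\theta\,\Sigma .
\]
By \eqref{eq:defect} and \eqref{eq:sum}, we conclude that $\E\delta\leq(k+1)\gamma r$.
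\end{proof}

\section{Geometric rank and Frobenius powers}\label{sec:frobenius}
In this section $\F=\F_q$ is an arbitrary finite field, $P$ is a power of its characteristic, and $\tau=q/(q-1)$. Let $I_T\subseteq\F[X]$ be the ideal generated by the coordinates of $\Phi_T$. Let $\mm^{[P]}$ be the ideal generated by the $P$th powers of the variables. Since raising to the $P$th power is additive, $\mm^{[P]}$ does not depend on the choice of linear coordinates. Define
\[
 \nu_P(T)=\max\{m\geq0:I_T^m\not\subseteq\mm^{[P]}\}.
\]
These are the numbers used to define the $F$-pure threshold of $I_T$ \cite{TW,MTW}. We need no results from that theory.

\subsection{An upper bound by analytic rank}
For $k\geq2$ and $u\in X_1$, let $T_u$ be the form of order $d-1$ obtained by fixing the first block at $u$.

\begin{lemma}\label{lem:step}
If $k\geq2$ and $L$ is a subspace of $X_1$, then
\[
 \nu_P(T)\leq(P-1)\codim L+\tau\,\E_{u\in L}\,\nu_P(T_u).
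\]
\end{lemma}
\begin{proof}
Choose coordinates $(u,v)$ on $X_1$ with $L=\{v=0\}$, and let $y$ denote the coordinates on the other blocks of $X$. Let $f_i(u,y)$ be the coordinates of $\Phi_T$ at $v=0$, and let $I_L$ be the ideal that they generate. Let $\mathfrak n$ be the ideal generated by the $P$th powers of the variables $y$. Since $I_L\subseteq(y)$, there is a largest $m\geq0$ with $I_L^m\not\subseteq\mathfrak n$.

Put $c=\codim L$. From $I_T\subseteq I_L+(v)$ we get
\[
 I_T^{\,m+c(P-1)+1}\subseteq I_L^{m+1}+(v)^{c(P-1)+1}\subseteq\mm^{[P]}.
\]
Thus $\nu_P(T)\leq m+c(P-1)$, and it suffices to bound $m$.

Choose a product $f_{i_1}\cdots f_{i_m}\notin\mathfrak n$. Some monomial in $y$ with all exponents below $P$ has a nonzero coefficient $\psi(u)$ in this product, and $\deg\psi\leq m$. Fix $u_0\in L$, and expand the product using
\[
 f_i(u,y)=f_i(u_0,y)+f_i(u-u_0,y).
\]
The forms $f_i(u_0,y)$ generate $I_{T_{u_0}}$. So a term with more than $\nu_P(T_{u_0})$ factors of the first kind lies in $\mathfrak n$, and it does not contribute to $\psi$. Every other term is homogeneous of degree at least $m-\nu_P(T_{u_0})$ in $u-u_0$. Hence
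\[
 \mult(\psi,u_0)\geq m-\nu_P(T_{u_0}).
\]
Averaging over $u_0\in L$ and applying \eqref{eq:sz} gives $m-\E_{u\in L}\nu_P(T_u)\leq m/q$. That is, $m\leq\tau\,\E_{u\in L}\nu_P(T_u)$.
\end{proof}

\begin{proposition}\label{prop:nu}
Every $d$-linear form $T$ satisfies $\nu_P(T)\leq(P-1)\,\sigma_d(q)\arank_\F(T)$.
\end{proposition}
\begin{proof}
Put $r=\arank_\F(T)$. We use induction on $d$. For $d=2$, the ideal $I_T$ is generated by $r$ independent linear forms, so $\nu_P(T)=r(P-1)$.

Let $d\geq3$. Choose $a$ uniformly from $Z$, and put $L_a=\{u\in X_1:\Phi(u,a_{>1})=0\}$. Given $a_{>1}$, the vector $a_1$ is uniform on $L_a$. Given $a_1$, the tuple $a_{>1}$ is uniform on the zero set of $\Phi_{T_{a_1}}$. The chain rule, in its two orders, gives
\begin{align*}
 n-r&=H(a_{>1})+\E\dim L_a\leq n-\E\codim L_a,\\
 n-r&=H(a_1)+\E\bigl(n-n_1-\arank_\F(T_{a_1})\bigr)\leq n-\E\arank_\F(T_{a_1}).
\end{align*}
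Therefore
\[
 \E_a\codim L_a\leq r,\qquad \E_a\,\E_{u\in L_a}\arank_\F(T_u)=\E_a\arank_\F(T_{a_1})\leq r .
\]
Apply Lemma~\ref{lem:step} with $L=L_a$, use the induction hypothesis for each $T_u$, and average over $a$. This yields
\[
 \nu_P(T)\leq(P-1)\bigl(1+\tau\sigma_{d-1}(q)\bigr)r=(P-1)\,\sigma_d(q)\,r .\qedhere
\]
\end{proof}

\subsection{A lower bound by geometric rank}
The following lemma is a form of the standard bound for the $F$-pure threshold of a homogeneous ideal in terms of its height and the degree of its generators.

\begin{lemma}\label{lem:height}
There is a constant $c$, depending on $T$ but not on $P$, such that
\[
 k\,\nu_P(T)\geq(P-1)\grank(T)-c .
\]
\end{lemma}
\begin{proof}
Extending scalars does not change $\nu_P(T)$, so we work over $\overline\F$. Put $g=\grank(T)$; we may assume that $g\geq1$. The zero locus of $I_T$ is a cone of codimension $g$, so some linear subspace of dimension $g$ meets it only at the origin. Let $z_1,\ldots,z_g$ be coordinates on this subspace, and let $I$ be the image of $I_T$ in $\overline\F[z]$.

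The ideal $I$ is generated by forms of degree $k$ whose only common zero is the origin. General linear combinations $h_1,\ldots,h_g$ of these forms have the same property. Hence $\overline\F[z]$ is a finitely generated graded module over $\overline\F[h_1,\ldots,h_g]$, say with generators of degree at most $c$. Every form of degree $N$ then lies in $I^m$ for some $m\geq(N-c)/k$.

Apply this to $(z_1\cdots z_g)^{P-1}$, which does not belong to $(z_1^P,\ldots,z_g^P)$. The image of $\mm^{[P]}$ is contained in the latter ideal. So $I_T^m\not\subseteq\mm^{[P]}$ for some $m\geq(g(P-1)-c)/k$.
\end{proof}

\section{Putting everything together}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Put $\kappa=2^k(k+1)=d\,2^{d-1}$ and $M=\lfloor d^22^{d+2}/\eps\rfloor$. Then $M\geq\max\{3,k+1\}$ and $M^k\leq Q(d,\eps)\leq q$. Moreover,
\[
 M-2\geq\frac{d^22^{d+2}}\eps-3\geq\frac{d(d-1)2^{d+2}}\eps=\frac{8k\kappa}\eps .
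\]
In the notation of Proposition~\ref{prop:curves}, this gives $k\theta\leq\eps/(4\kappa)\leq1/4$. Therefore
\[
 \gamma\leq e^{k\theta}-1\leq\frac43\,k\theta\leq\frac\eps{3\kappa}.
\]
Take the random pair $(a,b)$ of Proposition~\ref{prop:curves}, and let $T'$ be the form that Proposition~\ref{prop:local} attaches to it. Then
\begin{align*}
 \E\,\prank_\F(T-T')&\leq\sum_{j=1}^k2^{j-1}\,\E\rho_j\leq\Bigl(1+\frac\eps3\Bigr)(2^k-1)\,r,\\
 \E\,\arank_\F(T')&\leq2^k\,\E\delta\leq\kappa\gamma r\leq\frac\eps3\,r .\qedhere
\end{align*}
\end{proof}

As explained in Section~\ref{subsec:overview}, this also proves Theorem~\ref{thm:large}.

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
Lemma~\ref{lem:height} and Proposition~\ref{prop:nu} give
\[
 (P-1)\grank(T)-c\leq k(P-1)\,\sigma_d(q)\arank_\F(T).
\]
Divide by $P-1$ and let $P\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
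We have
\[
 \log_2Q(d,1)=(d-1)(d+2+2\log_2d)\leq2d^2.
\]
For $d\geq4$ this follows from $2\log_2d\leq d$, and for $d=2,3$ it is checked directly. So the extension $\K$ of $\F$ of degree $2d^2$ has at least $Q(d,1)$ elements. Geometric rank is unchanged by field extension. Applying Lemma~\ref{lem:descent}, then Theorem~\ref{thm:large} over $\K$ with $\eps=1$, and then Lemma~\ref{lem:BL} over $\K$, we obtain
\[
 \prank_\F(T)\leq2d^2\,\prank_\K(T)\leq d^22^{d+1}\arank_\K(T)\leq d^32^{d+1}\grank(T).
\]
This is \eqref{eq:prgr}. Theorem~\ref{thm:geometric} now gives
\[
 \prank_\F(T)\leq d^42^{d+1}\sigma_d(q)\arank_\F(T),
\]
and the last inequality of the theorem follows from $\sigma_d(q)<2^{d-1}$.
\end{proof}

\end{document}
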